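\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\seq}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}

\begin{document}
\title{Explicit Sequences with Linear Duplication Distance\\ and the Exact Cost of Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The duplication distance of a binary sequence is the least number of tandem duplications $\seq a\seq b\seq c\to\seq a\seq b\seq b\seq c$ that generate it from a square-free sequence. Alon, Bruck, Farnoud, and Jain proved by counting that this distance is linear for almost all sequences of length $n$. They left open the construction of such sequences, reaching only $\Omega(n/\log n)$ explicitly. We give an explicit family whose distance is linear and, up to $o(n)$, at least that of a random sequence. Each symbol is computable in time polylogarithmic in $n$. The same authors asked how many substitutions are needed to generate a sequence when only logarithmically many duplications are allowed. We determine the answer asymptotically for every alphabet size $q$. The worst case is $(1-1/Q(q)+o(1))n$, where $Q$ is Ramanujan's $Q$-function, and it is attained by our explicit sequences. The constant is $1/3$ for binary sequences and $39/71$ for DNA. The construction rests on a structure theorem: every duplication history can be split, at small extra cost, into histories that each involve a bounded number of blocks of the final sequence.
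\end{abstract}

\section{Introduction}

Tandem duplications and point mutations are two basic ways in which a genome changes. The first repeats a segment next to itself, and the second alters one base. The fewest events that can produce a given sequence measure how much evolution is needed to explain it. To bound this number from above, one exhibits a history. To bound it from below for a \emph{specific} sequence, one must exclude all histories, including those in which distant segments descend from a common ancestor through many nested duplications. This paper develops a method for proving such lower bounds.

Formally, a \emph{duplication of length $h$} replaces a substring $\seq x$ of length $h$ by $\seq x\seq x$. Its inverse is a \emph{deduplication}. Repeated deduplication takes each binary sequence $\seq s$ to a unique square-free \emph{root} in $\{0,1,01,10,010,101\}$. We write $f(\seq s)$ for the least number of steps in which this can be done, and $f(n)$ for the maximum over sequences of length $n$. Alon, Bruck, Farnoud, and Jain~\cite{abfj} proved that $\gamma=\lim f(n)/n$ exists and that $f(\seq s)\ge0.045n$ for almost all $\seq s$.

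They also showed that $f(\seq s\seq t)\le f(\seq s)+f(\seq t)+2$. Let $\seq X_n$ denote a uniformly random sequence of length $n$. By the subadditive ergodic theorem~\cite{kingman}, $f(\seq X_n)/n$ converges in probability to a constant $\bar\gamma\le\gamma$, which we call the \emph{typical duplication constant}.

We also consider duplications together with \emph{substitutions}, each of which changes one symbol at any stage of the process. For a sequence $\seq s$ over an alphabet of size $q\ge2$, let $g_k(\seq s)$ be the least number of substitutions in a process that generates $\seq s$ from a single symbol with at most $k$ duplications. For example, $g_2(0110)=2$, while $g_3(0110)=1$ because of
\[
0\to00\to000\to010\to0110.
\]
Let $g_k(n)$ be the maximum over sequences of length $n$. It is finite exactly when $k\ge\log_2n$.

Two of the open problems in~\cite{abfj} are to find an explicit family with $f=\Omega(n)$, and to find the number of substitutions needed when the number of duplications is logarithmic. We solve both.

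The next two subsections state the results and review earlier work. Section~\ref{sec:edits} contains lemmas on histories, and Section~\ref{sec:split} proves the structure theorem. Section~\ref{sec:subs} determines the cost of substitutions, and Section~\ref{sec:explicit} gives the construction. Section~\ref{sec:open} lists some remaining questions.

\subsection{Results}

Our first theorem gives explicit sequences that are at least as far from their roots as random ones. We write $[n]$ for $\{1,\dots,n\}$.

\begin{thm}\label{thm:explicit}
There is a deterministic algorithm that, given $n$ and $i\in[n]$, computes in time $(\log n)^{O(1)}$ the $i$th symbol of a binary sequence $\seq z_n$ of length $n$ with
\[
f(\seq z_n)\ge(\bar\gamma-o(1))\,n .
\]
In particular, $f(\seq z_n)\ge0.09n$ for large $n$. Furthermore, for every $\epsilon>0$ there is an infinite binary sequence, whose $i$th symbol is computable in time polylogarithmic in $i$, in which every sufficiently long substring $\seq y$ satisfies $f(\seq y)\ge(\bar\gamma-\epsilon)|\seq y|$.
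\end{thm}

Thus any lower bound on $\bar\gamma$, however it is obtained, also holds for $\seq z_n$. We do not determine $\bar\gamma$ or $\gamma$. In the model with substitutions, however, we find the constant exactly. Let
\[
Q=Q(q)=\sum_{j=1}^q\frac{q(q-1)\dotsm(q-j+1)}{q^j},\qquad \sigma_q=1-\frac1{Q(q)} .
\]
Here $Q$ is Ramanujan's $Q$-function~\cite{fgkp}. We have $\sigma_2=1/3$, $\sigma_3=8/17$, and $\sigma_4=39/71$.

\begin{thm}\label{thm:subs}
Fix $q\ge2$, and let $k=k(n)$ satisfy $k-\log_2n\to\infty$ and $k=o(n)$. Then
\[
g_k(n)=(\sigma_q+o(1))\,n .
\]
For every $\epsilon>0$, all but an exponentially small fraction of sequences of length $n$ have $g_k(\seq s)\ge(\sigma_q-\epsilon)n$. Furthermore, $g_k(\seq z_n)=(\sigma_q+o(1))n$ for a $q$-ary family $\seq z_n$ that does not depend on $k$ and is explicit in the sense of Theorem~\ref{thm:explicit}.
\end{thm}

So $\log_2n+\omega(1)$ duplications already achieve, to first order, everything that any sublinear number can achieve in the worst case. For $q=2$, the same family serves in both theorems.

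To state the structure theorem, we also allow the insertion of a single symbol. A \emph{history} of $\seq s$ is a list of duplications, substitutions, and insertions that turns the empty sequence into $\seq s$. It is a \emph{$(d,u,e)$-history} if it has at most $d$ duplications, $u$ substitutions, and $e$ insertions. If $\seq s=\seq b_1\dotsm\seq b_N$ and $Z\subseteq[N]$, then $\seq s_Z$ is the concatenation of the blocks $\seq b_i$, $i\in Z$, in their original order.

\begin{thm}\label{thm:split}
There is an absolute constant $K$ for which the following holds for $0<\eta\le1/2$ and $T(\eta)=\exp(\eta^{-K})$. Let $\seq s=\seq b_1\dotsm\seq b_N$ consist of blocks of length $m$, let $n=Nm$, and suppose that $\seq s$ has a $(d,u,e)$-history. Then $[N]$ can be partitioned into sets $Z$ of size at most $T(\eta)$ such that the sequences $\seq s_Z$ have histories with, in total, at most $d+\eta n$ duplications, $u$ substitutions, and $e+\eta n$ insertions.
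\end{thm}

The bound $T(\eta)$ depends on neither $m$ nor $N$. Hence, if every small set of blocks is hard to generate, so is the whole sequence. We start from a finite table of random-like blocks and apply this principle at infinitely many scales, with summable losses.

\subsection{Related Work}

To our knowledge, the best previous bound for an explicit family is $\Omega(n/\log n)$, proved in~\cite{abfj} for De Bruijn sequences by counting distinct substrings. When the copy may be inserted anywhere, the maximum distance is itself of order $n/\log n$~\cite{pv}. A linear bound must therefore use the adjacency of the two copies. Computing the tandem duplication distance between two sequences is NP-hard~\cite{lzz}, even over five letters~\cite{cp}.

Our proofs use two ideas from~\cite{abfj}. Lemma~\ref{lem:count} is a sharper form of their reordering of independent steps, and the upper bound in Theorem~\ref{thm:subs} develops their averaging over shifts. The choice of scale in that bound is an energy argument, as in the regularity lemma for words~\cite{app}.

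Explicit synchronization strings~\cite{hs} are a related kind of pseudorandom sequence, in which pairs of substrings are far apart in edit distance. Here we must control many substrings at once, together with their ancestors. The recursive step of our construction uses the polynomial designs of Nisan and Wigderson~\cite{nw}.

Parsimony has long been used to reconstruct duplication histories~\cite{bd,gbe}. Steel~\cite{steel} showed that the parsimony score of $n$ random bits has the same distribution on all binary trees, with mean $n/3+O(1)$. This is the source of the value $\sigma_2=1/3$. For larger alphabets the distribution depends on the tree~\cite{steel,fghs}, and we prove that the caterpillar minimizes the mean up to an additive constant. Large deviation bounds for parsimony scores appear in~\cite{sgw}.

\section{Histories and Sparse Edits}\label{sec:edits}

Fix the length of an initial sequence. A list of duplications, given by positions and lengths, determines a \emph{genealogy}. This is a forest with one rooted binary tree for each initial symbol. A vertex branches when its symbol is duplicated, and the leaves are the final positions.

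\begin{lem}\label{lem:count}
At most $\binom nj\binom{2n}j$ genealogies arise from lists of $j$ duplications with final length $n$.
\end{lem}
\begin{proof}
Let step $t$ duplicate the substring of length $h_t$ that starts at position $i_t$. For each genealogy, choose the list of $j$ steps with $(i_1,\dots,i_j)$ lexicographically least. If $i_{t+1}+h_{t+1}\le i_t$, then step $t+1$ acts entirely to the left of step $t$. Performing it first gives the same genealogy and a smaller list. Hence $i_{t+1}+h_{t+1}>i_t$ for all $t$. It follows that both $h_1+\dots+h_t\in[n]$ and $i_t+h_1+\dots+h_t\in[2n]$ are strictly increasing in $t$. These two sets of $j$ numbers determine the list.
\end{proof}

With $H$ the binary entropy function and $\kappa\le1/2$ fixed, the number of genealogies with at most $\kappa n$ duplications is therefore at most
\begin{equation}\label{eq:count}
2^{(H(\kappa)+2H(\kappa/2)+o(1))n}.
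\end{equation}
A root and a genealogy determine a sequence, and $H(0.09)+2H(0.045)<0.97$. Thus $\bar\gamma>0.09$.

The next two lemmas remove rare operations from a history. A single such operation can spoil many later duplications, so it cannot simply be skipped.

\begin{lem}\label{lem:del}
Suppose that a sequence $\seq s$ of length $\ell$ is obtained from the empty sequence by $d$ duplications, $u$ substitutions, $e$ insertions, and $g$ deletions of single symbols. Then for every $\delta>0$, it has a $(d,u,e+\delta(\ell+g)+2g/\delta)$-history.
\end{lem}
\begin{proof}
Undo the operations one at a time. Along with the current sequence $\seq v$ we keep a subsequence $\seq r$ of it, initially $\seq r=\seq v=\seq s$. Positions of $\seq v$ that are not in $\seq r$ are \emph{holes}. Undoing a deletion creates a hole. Undoing a substitution or an insertion is imitated in $\seq r$, unless it takes place at a hole.

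Consider undoing a duplication of length $h$, with $t$ holes in the two copies together. If $t\le\delta h$, remove from $\seq r$ each symbol whose counterpart in the other copy is a hole, and then deduplicate. This takes at most $\delta h$ removals and does not increase the number of holes. If $t>\delta h$, remove from $\seq r$ all symbols of the copy with more holes. This takes at most $h<t/\delta$ removals, and the number of holes falls by at least $t/2$.

The lengths $h$ sum to at most $\ell+g$, and the values of $t$ in the second case sum to at most $2g$. Reading the operations on $\seq r$ in reverse gives the required history.
\end{proof}

Insertions are harder to remove when substitutions are not available. We use the following consequence of the description of roots:
\begin{equation}\label{eq:erase}
\text{for distinct bits $a,b$, the sequence $a\seq wb$ deduplicates to $ab$ in at most $|\seq w|$ steps.}
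\end{equation}

\begin{lem}\label{lem:ins}
Let $\seq s$ be a binary sequence of length $\ell$ with a $(d,0,e)$-history, and let $\rho$ be a positive integer. Let $\xi$ be the number of symbols that must be removed from $01\seq s01$ to shorten all runs to length at most $\rho$, and put $\Phi=\xi+\rho e$. Then for $0<\delta\le1$,
\[
f(01\seq s01)\le d+1+\delta\ell+4\Phi/\delta .
\]
\end{lem}
\begin{proof}
Undo the history of $\seq s$ between the two fixed copies of $01$, and let $\seq v$ be the current sequence, including these copies. We deduplicate a second sequence $\seq r$ so that it is always obtained from $\seq v$ by shortening runs, with every run keeping between $1$ and $\rho$ symbols. The \emph{deficit} is $|\seq v|-|\seq r|$. Starting from $01\seq s01$, we reach such an $\seq r$ in $\xi$ steps, with deficit $\xi$. Because of the fixed ends, no operation involves the first or last run of $\seq v$.

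\emph{Undoing an insertion.} If the removed symbol lies in a run of $\seq v$ of length at least $2$, we shorten the corresponding run of $\seq r$ by one if necessary. Otherwise it is a run $y$ between two runs of the other bit $x$. The corresponding part of $\seq r$, with the preceding symbol, is $yx^ayx^b$, which we reduce to $yx^b$ by~\eqref{eq:erase}. In both cases we use at most $\rho+1$ steps, and the deficit grows by at most $\rho$.

\emph{Undoing a duplication of a constant substring.} A run of $\seq v$ loses at most half of its length. One deduplication, if any is needed, shortens the run of $\seq r$ to the new length. The deficit does not grow.

\emph{Undoing any other duplication.} Let the square be $\seq x\seq x$, where $\seq x$ has length $h$ and $k\ge2$ runs. Regard $\seq r$ as a subsequence of $\seq v$. In doing so, use the rightmost symbols of the run in which the square begins, and the leftmost symbols of the run in which it ends. Let $\alpha_i$ and $\beta_i$ count the symbols of $\seq r$ in the $i$th run of the first and second copy, respectively. These numbers are positive, except that one of $\alpha_k,\beta_1$ may vanish if $\seq x$ begins and ends with the same bit. Let $t=2h-\sum_i(\alpha_i+\beta_i)$ be the deficit inside the square.

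If $t\le\delta h$, put $\mu_i=\min(\alpha_i,\beta_i)$. Shorten runs so that each of $\alpha_2,\dots,\alpha_k,\allowbreak\beta_1,\dots,\beta_{k-1}$ drops to the corresponding $\mu_i$. This takes at most $t$ steps. No run of $\seq r$ vanishes, since $\alpha_1,\beta_k\ge1$. Now $\seq r$ contains a square whose halves have run lengths $\mu_1,\dots,\mu_k$, and we deduplicate it. The remaining copy of $\seq x$ has the counts $\alpha_1,\mu_2,\dots,\mu_{k-1},\beta_k$, so the deficit does not grow.

If $t>\delta h$, assume by symmetry that the first copy has deficit at least $t/2$.
\begin{itemize}
\item If $\alpha_1\ge\beta_1$, remove the symbols counted by $\alpha_2,\dots,\alpha_k,\beta_1$.
\item If $\alpha_1<\beta_1$, then the run in which the square begins has no symbol of $\seq r$ outside the square. Remove the symbols counted by $\alpha_1,\dots,\alpha_k$.
\end{itemize}
In both cases the removed substring lies between distinct bits, so~\eqref{eq:erase} removes it in at most $h<t/\delta$ steps. The remaining counts are $\max(\alpha_1,\beta_1),\beta_2,\dots,\beta_k$. Thus the deficit falls by at least $t/2$, and no run longer than $\rho$ is created.

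The deficit can fall by at most $\Phi$ in total, so the case $t>\delta h$ costs at most $2\Phi/\delta$ steps altogether. The other duplications cost at most $d+\delta\ell$. The initial shortening and the insertions cost at most $\xi+(\rho+1)e\le2\Phi$. We end with $\seq r=0101$, which is one step from its root.
\end{proof}

It is convenient to give the operations weights $(a,b,c)$. These are positive integers, except that $b=\infty$ is allowed and forbids substitutions. The associated \emph{cost function} $D(\seq s)$ is the minimum of $ad+bu+ce$ over all $(d,u,e)$-histories of $\seq s$. We write $\|D\|$ for the largest finite weight. Since $D(\seq s\seq t)\le D(\seq s)+D(\seq t)$, the subadditive ergodic theorem gives
\begin{equation}\label{eq:kingman}
\frac{D(\seq X_\ell)}\ell\longrightarrow\lambda(D):=\inf_{\ell'}\frac{\E D(\seq X_{\ell'})}{\ell'}\le\|D\|\qquad\text{in probability.}
\end{equation}
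Let $F_C$ and $G_C$ be the cost functions with weights $(1,\infty,C)$ and $(C,1,C)$. Inserting the root or the initial symbol shows that
\begin{equation}\label{eq:compare}
f(\seq s)\ge F_C(\seq s)-3C,\qquad g_k(\seq s)\ge G_C(\seq s)-C(k+1).
\end{equation}

\begin{cor}\label{cor:F}
Over the binary alphabet, $\liminf_{C\to\infty}\lambda(F_C)\ge\bar\gamma$.
\end{cor}
\begin{proof}
Since $F_C(\seq X_\ell)\le\ell+3C$, an optimal history has $e\le\ell/C+3$, and it has $d\le F_C(\seq X_\ell)$. Also $\E\xi\le2^{-\rho}\ell+2$. The sequence $01\seq X_\ell01$ is distributed as $\seq X_{\ell+4}$ conditioned on an event of probability $1/16$, so $\E f(01\seq X_\ell01)/\ell\to\bar\gamma$. Lemma~\ref{lem:ins} now gives
\[
\bar\gamma\le\lambda(F_C)+\delta+4(2^{-\rho}+\rho/C)/\delta .
\]
Take $\rho=\lceil\log_2C\rceil$ and $\delta=C^{-1/3}$.
\end{proof}

\section{Splitting a History}\label{sec:split}

This section proves Theorem~\ref{thm:split}. We cut the evolving sequence at random places, chosen so that short duplications rarely meet a cut and long duplications carry their cuts along. The resulting segments evolve along a tree, and we break this tree into small parts.

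\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $R$ be an even positive integer, to be chosen at the end. All implied constants are absolute. Put $T_0=R^{4R+3}$. We assume $N>T_0$, since otherwise one set suffices.

\emph{Step 1: a scale.} For $j\in[R]$, put $w=mR^{4j}$ and $L=wR$. Call a duplication of length $h$ \emph{short} if $h\le w/R$, \emph{long} if $h>wR^2$, and \emph{medium} otherwise. The medium ranges for different $j$ are disjoint, and the lengths of all duplications sum to at most $n$. Fix $j$ so that the medium duplications have total length at most $n/R$. Note that $w\le n$.

\emph{Step 2: segments.} We treat symbols as objects that persist after their birth, although substitutions may change their values. In a duplication the right copy is the new one, and each new symbol $x$ has a \emph{source} $\pi(x)$ in the left copy.

Each symbol receives a label at birth. A symbol born in a long duplication, and not among the first $L$ or last $L$ symbols of the new copy, \emph{inherits} the label of its source. Every other symbol receives a new label. At all times, any $L$ consecutive symbols have distinct labels. This follows by induction on the steps: old symbols do not move closer together, two inheriting symbols are as far apart as their sources, and an old symbol is separated from an inheriting one by $L$ new labels.

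Mark each label independently with probability $1/w$, and call a symbol marked if its label is. We also imagine a permanent marked symbol in front of the sequence. It takes part in no operation and belongs to no block. Cutting just before each marked symbol divides the current sequence into \emph{segments}.

If the segment of a symbol $x$ is longer than $L$, then either the $L/2$ symbols ending at $x$ or the $L/2$ symbols following $x$ are all unmarked. Hence, for a fixed symbol at a fixed time,
\begin{equation}\label{eq:tail}
\Pr[\text{its segment is longer than }L]\le2(1-1/w)^{L/2}=O(1/R).
\end{equation}
Call a symbol \emph{live} if its segment has length at most $L$ just after its birth, and \emph{dead} otherwise. No segment ever contains more than $L$ live symbols. Indeed, when the youngest of them was born, they all lay in one segment.

\emph{Step 3: the tree of segments.} The vertices are the pairs $(t,S)$, where $S$ is a segment after step $t$. The root consists of the imaginary symbol at time $0$.

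Call $S$ \emph{copied} at step $t$ if all its symbols, and the marked symbol following it, are born in step $t$ with inherited labels. The sources of its symbols then form a segment at time $t-1$, which is the parent of $(t,S)$. For every other $S$, consider the last symbol, at or before the start of $S$, that existed at time $t-1$. The parent of $(t,S)$ is the segment of that symbol at time $t-1$.

With this definition, the segment of an old symbol at time $t$ is a child of its segment at time $t-1$. In particular, the leaves are the final segments. Their expected number is at most $1+n/w\le2n/w$.

Call a symbol $x$ born in a duplication at step $t$ \emph{regular} if its segment is a child of the segment of $\pi(x)$ at time $t-1$. The expected number of irregular symbols is $O(n/R)$, for the following reasons.
\begin{itemize}
\item Medium duplications create at most $n/R$ symbols.
\item If the substring copied by a short duplication has no marked symbol, then all new symbols are regular. It has a marked symbol with probability at most $h/w\le1/R$.
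\item In a long duplication, every live new symbol outside the first $2L$ and last $2L$ lies in a copied segment, and so is regular. Here $4L\le4h/R$, and dead symbols are covered by~\eqref{eq:tail}.
\end{itemize}

\emph{Step 4: colors.} Process the tree from the leaves upward. Whenever at least $R^2$ final segments are still connected to a vertex from below, call that vertex \emph{full} and remove the edges to its children. Each remaining component has fewer than $R^2$ final segments. The expected number of full vertices is at most $2n/(wR^2)$. Give each component its own color. At each time, a live symbol has the color of its segment, and a dead symbol has no color.

For each color we track the subsequence formed by the symbols of that color, using deletions as well as the three usual operations. These subsequences are initially empty. A substitution or insertion of a live symbol is performed in the subsequence of its color.

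For a duplication of $\seq x$ at step $t$, call a new symbol $x$ \emph{matched} if $x$ and $\pi(x)$ are live and the color of $x$ at time $t$ equals that of $\pi(x)$ at time $t-1$. For each color with a matched symbol, duplicate the part of $\seq x$ having that color. This part is a substring of the tracked subsequence. Then delete the copies that correspond to unmatched symbols, and insert each live unmatched symbol into the subsequence of its color. Finally, after any step, move each old symbol that has changed color by one deletion and one insertion.

We now count the additional operations. A duplication of $\seq x$ is performed in at most as many colors as there are segments meeting $\seq x$. This is at most one plus the number of marked symbols in $\seq x$. So the expected total number of duplications is at most $d+n/w$.

An old symbol changes color only if it is a live symbol of a full vertex. A new symbol $x$ is unmatched only if it is irregular, or $x$ or $\pi(x)$ is dead, or $\pi(x)$ is a live symbol of a full vertex at time $t-1$. Each full vertex accounts for at most $2L$ of these events, and $2L\cdot2n/(wR^2)=4n/R$. Together with~\eqref{eq:tail} and Step 3, this shows that the expected number of additional insertions and deletions is $O(n/R)$.

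\emph{Step 5: blocks.} Call a block \emph{good} if it lies inside a final segment of length at most $L$. By~\eqref{eq:tail}, a given block fails to be good with probability at most $m/w+O(1/R)=O(1/R)$.

For each color, let $Z$ index the good blocks in final segments of that color, and discard the color if $Z$ is empty. Then $|Z|\le R^2L/m\le T_0$. We turn the final subsequence of this color into $\seq s_Z$ by deleting the symbols of blocks that are not good and inserting the dead symbols of its good blocks. Each block that is not good forms a set by itself and is generated by insertions. In expectation, this step adds $O(n/R)$ operations.

Fix a marking for which the total number of additional operations is $O(n/R)$. Apply Lemma~\ref{lem:del} with $\delta=R^{-1/2}$ to each $\seq s_Z$. This removes all deletions at the cost of $O(n/\sqrt R)$ further insertions. The theorem follows on taking $R$ of order $\eta^{-2}$, since then $T_0\le\exp(\eta^{-K})$ for a suitable $K$.
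\end{proof}

\section{The Cost of Substitutions}\label{sec:subs}

Here we prove Theorem~\ref{thm:subs}, apart from its last sentence. We first recall some background and prove two lemmas about trees.

Suppose the leaves of a rooted binary tree carry letters. The \emph{parsimony score} is the least number of edges with different letters at their ends, over all ways of assigning letters to the other vertices. Changing one leaf changes the score by at most $1$.

The score is computed by Fitch's rule~\cite{fitch,hartigan}. Give each leaf the set consisting of its letter. Give a vertex whose children have sets $A$ and $B$ the set
\[
A\circ B=\begin{cases}A\cap B&\text{if }A\cap B\ne\emptyset,\\A\cup B&\text{otherwise.}\end{cases}
\]
The score equals the number of unions taken. The rule remains valid if a leaf carries a set of permitted letters. A \emph{caterpillar} is a tree in which every internal vertex has a leaf as a child.

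\begin{lem}\label{lem:anytree}
On every rooted binary tree with $n$ leaves, the expected score of independent uniform letters is at least $\sigma_qn-1$.
\end{lem}
\begin{proof}
For $j\in[q]$, let
\[
M_j=\int_0^\infty qe^{-qx}(1+x)^{q-j}\,dx,\qquad V(j)=\frac{Q+1-M_j}Q .
\]
Then $M_1=Q$, $M_q=1$, and $M_j=1+(1-j/q)M_{j+1}$ for $j<q$. In particular, $V(1)=1/Q$ and $V(q)=1$. The differences
\[
v_j=V(j+1)-V(j)=\frac qQ\int_0^\infty e^{-qx}x(1+x)^{q-j-1}\,dx\qquad(1\le j<q)
\]
are positive and decreasing. By the Cauchy--Schwarz inequality they are also log-convex.

Define the \emph{value} of an expression in $\circ$ as the number of intersections it takes plus $V$ of the size of its result. For independent uniformly random sets $A,B$ of sizes $a,b\in[q]$, put
\[
\Delta(a,b)=V(a)+V(b)-\E\,\mathrm{value}(A\circ B).
\]
It suffices to prove $\Delta\ge0$. Indeed, the sets at two sibling vertices are independent, and are uniform given their sizes. By induction, the expected value of the whole tree is then at most $nV(1)=n/Q$. The score is $n-1$ minus the number of intersections, so the lemma follows.

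The recurrence for $M_j$ gives $\Delta(a,1)=0$, and $V(q)=1$ gives $\Delta(a,q)=\Delta(q,b)=0$. Fix $a<q$ and let $b<q$. Let $x$ be an independent uniform letter, and put $i=|A\cap B|$. Evaluating both expressions shows that
\[
\mathrm{value}((A\circ B)\circ\{x\})-\mathrm{value}(A\circ(B\circ\{x\}))=
\begin{cases}
0&x\in A,\\
-(v_{i+1}+\dots+v_a)&x\in B\setminus A,\\
v_i&x\notin A\cup B,
\end{cases}
\]
where $v_0=0$. Since $\Delta(\cdot,1)=0$, the expectation of the left side is
\begin{equation}\label{eq:Sb}
S_b:=(1-b/q)\,\Delta(a,b+1)-\Delta(a,b).
\end{equation}
The probabilities $P_i=\binom ai\binom{q-a}{b-i}/\binom qb$ satisfy
\[
P_{i+1}\,(q-a-b+i+1)=P_i\,(b-i)\,\frac{a-i}{i+1}.
\]
Taking the expectation of the right side and shifting the index in its last case, we obtain
\begin{equation}\label{eq:Sb2}
S_b=\frac{q-a}{q\binom qb}\sum_{i=0}^{a-1}\binom ai\binom{q-a-1}{b-i-1}\kappa_i,
\qquad \kappa_i=\frac{a-i}{i+1}\,v_{i+1}-\sum_{j=i+1}^av_j .
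\end{equation}

The sign of $\kappa_i$ is that of $1/(i+1)-m_i$, where $m_i$ is the average of $v_{i+1+l}/v_{i+1}$ over $0\le l<a-i$. These ratios decrease in $l$, and by log-convexity they are nondecreasing in $i$. Hence $m_i$ is nondecreasing, and all nonnegative $\kappa_i$ precede all negative ones.

Write the sum in~\eqref{eq:Sb2} as $U_b-W_b$, where $U_b$ collects the terms with $\kappa_i\ge0$. For $i<i'$ and $b<b'$, log-concavity of binomial coefficients gives
\[
\binom{q-a-1}{b'-i-1}\binom{q-a-1}{b-i'-1}\le\binom{q-a-1}{b'-i'-1}\binom{q-a-1}{b-i-1}.
\]
Therefore $U_{b'}W_b\le W_{b'}U_b$. So if $S_b<0$, then $S_{b'}\le0$ for all $b'>b$.

By~\eqref{eq:Sb}, the increments of the sequence $\Delta(a,b)\prod_{j<b}(1-j/q)$, $b\in[q]$, have the signs of the $S_b$. They are thus first nonnegative and then nonpositive. The sequence begins and ends with $0$, so it is nonnegative throughout.
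\end{proof}

\begin{lem}\label{lem:cat}
On a caterpillar with $R$ leaves, the expected score of independent letters with any common distribution $p$ is at most $\sigma_qR$.
\end{lem}
\begin{proof}
Consider the following Markov chain on nonempty lists of distinct letters. Draw $x$ from $p$. If $x$ is not in the list, append it, and otherwise replace the list by $(x)$. This is Fitch's rule along the caterpillar, with appending steps corresponding to unions.

The weights $p_{x_1}^2p_{x_2}\dotsm p_{x_j}$ on lists $(x_1,\dots,x_j)$ are stationary. The balance equation is immediate for $j\ge2$. For the list $(x)$, it suffices that the lists containing $x$ have total weight $p_x$. That total is
\[
\sum_{S\ni x}(|S|-1)!\,p(S)\prod_{y\in S}p_y=p_x\sum_{S\ni x}\Big((|S|-1)!\prod_{y\in S\setminus\{x\}}p_y\Big)p(S)=p_x .
\]
The last equality holds because the summand is the probability that, starting from $(x)$, the first repetition occurs when the letters in the list form the set $S$.

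Let $E_j$ be the $j$th elementary symmetric polynomial, and put $\Lambda_x=\sum_{j\ge0}j!\,E_j((p_y)_{y\ne x})$. The total weight of all lists is $\sum_xp_x^2\Lambda_x$. If $p_x\ge p_y$, then $\Lambda_x\le\Lambda_y$. The inequalities of Chebyshev and Maclaurin therefore give
\[
\frac{\sum_xp_x^2\Lambda_x}{\sum_xp_x^2}\le\sum_xp_x\Lambda_x=\sum_{j\ge1}j!\,E_j(p)\le\sum_{j\ge1}j!\binom qjq^{-j}=Q .
\]
So in the stationary chain a list has length one with probability at least $1/Q$, and a step appends with probability at most $\sigma_q$.

The number of appending steps among $R$ steps is the score of the caterpillar with one extra leaf, which carries the letters of the initial list. Removing that leaf cannot increase the score.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:subs}]
A process that generates $\seq s$ from one symbol uses at least as many substitutions as the score of $\seq s$ on its genealogy. Fix a genealogy. By Lemma~\ref{lem:anytree} and the bounded differences inequality~\cite{mcd}, the score of $\seq X_n$ is below $(\sigma_q-\epsilon/2)n-1$ with probability at most $\exp(-\epsilon^2n/2)$. A union bound using~\eqref{eq:count} shows that for every $\epsilon>0$ there is $\kappa>0$ with
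\begin{equation}\label{eq:lower}
\Pr\big[g_{\lfloor\kappa n\rfloor}(\seq X_n)<(\sigma_q-\epsilon)n\big]=2^{-\Omega(n)} .
\end{equation}
Since $g_k$ is nonincreasing in $k$, this covers every $k=o(n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:subs}]
Let $\seq s$ have length $n$, fix an integer $R\ge3$, and put $M=R^{3R^2}$. Set aside the last $n\bmod M$ symbols. For $0\le i\le R^2$, partition the rest into intervals of length $\lfloor n/M\rfloor R^{3i}$. Let $p^{(i)}(x)$ be the distribution of letters in the interval containing position $x$.

The partitions are nested, so on average over $x$,
\[
\E\|p^{(i)}-p^{(i+1)}\|_2^2=\E\|p^{(i)}\|_2^2-\E\|p^{(i+1)}\|_2^2 .
\]
These quantities sum to at most $1$. Hence for some $i$, the average total variation distance between $p^{(i)}$ and $p^{(i+1)}$ is at most $\sqrt q/R$. Call the intervals at level $i$ \emph{pieces}, with length $b$, and those at level $i+1$ \emph{stretches}. There are at most $M$ stretches.

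Divide each stretch into $R$ slots of length $R^2b$. In each slot choose a \emph{track}, namely a substring of length $(R^2-R)b$, at an independent uniform offset in $\{0,\dots,Rb-1\}$. The $t$th letters of the $R$ tracks form a \emph{column}.

The letters of a column are independent. Each has the letter distribution of a window of length $Rb$, which consists of whole pieces and at most $b$ other symbols. Its total variation distance from the distribution of the stretch is therefore at most $1/R$, plus $1/R$ times the sum of the distances of those pieces. Each piece lies in at most $Rb$ windows. So the distances of all letters in all columns sum to at most $(1+\sqrt q)n/R$.

By coupling and Lemma~\ref{lem:cat}, we can fix offsets for which the caterpillar scores of all columns sum to at most $\sigma_qn+(1+\sqrt q)n/R$. Label the caterpillar of each column optimally. Each vertex then carries, for each stretch, a sequence as long as a track. We generate $\seq s$ in three stages.
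\begin{enumerate}
\item Generate the concatenation of the sequences at the caterpillar roots, followed by the symbols set aside. This takes at most $\lceil\log_2n\rceil$ duplications and $n/R+M$ substitutions.
\item In each stretch, follow the caterpillar downward. Duplicate the current sequence, change the right copy into the last track not yet generated, and change the left copy into the sequence at the other child. This takes $R-1$ duplications per stretch. The number of substitutions is the sum of the scores.
\item Fill each of the at most $R+1$ gaps around the tracks of a stretch. A gap is no longer than a track, so one duplication of an end of an adjacent track creates it, and substitutions correct it. The gaps have total length at most $n/R$.
\end{enumerate}
In all, we use at most $\lceil\log_2n\rceil+2RM$ duplications and $\sigma_qn+(3+\sqrt q)n/R+M$ substitutions. For large $n$ the number of duplications is at most $k$. Since $R$ is arbitrary, the bound follows.
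\end{proof}

\begin{cor}\label{cor:G}
We have $\liminf_{C\to\infty}\lambda(G_C)\ge\sigma_q$.
\end{cor}
\begin{proof}
A sequence $\seq s$ of length $\ell$ has $G_C(\seq s)\le\ell+C(\log_2\ell+2)$. So an optimal history has $d+e\le\ell/C+\log_2\ell+2$. Every insertion after the first can be replaced by a duplication of a neighboring symbol and a substitution. Hence $G_C(\seq s)\ge u+e\ge g_{d+e}(\seq s)$. Now apply~\eqref{eq:lower}.
\end{proof}

\section{Explicit Sequences}\label{sec:explicit}

We prove the following statement, which treats all cost functions at once.

\begin{thm}\label{thm:universal}
Fix $q\ge2$. For every positive integer $C$ there is an infinite $q$-ary sequence $\seq z^{(C)}$, whose $i$th symbol is computable in time polylogarithmic in $i$, such that
\[
D(\seq y)\ge(\lambda(D)-1/C)\,|\seq y|
\]
for all sufficiently long substrings $\seq y$ and all $D$ with $\|D\|\le C$. Furthermore, there is a family $\seq z_n$, explicit in the sense of Theorem~\ref{thm:explicit}, such that $D(\seq z_n)\ge(\lambda(D)-o(1))n$ for every cost function $D$.
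\end{thm}
\begin{proof}
\emph{Parameters.} Let $p_j=2^{2\cdot3^j}$, so that $p_{j+1}=p_j^3$. Represent the field $\F_{p_j}$ using the irreducible polynomial $x^{2\cdot3^j}+x^{3^j}+1$ over $\F_2$~\cite[Ch.~1]{vanlint}. Order its elements as binary numbers, and let $A_j=\F_{p_j}^2$. The bits of an element $a\in A_{j+1}$ can be read as six elements of $\F_{p_j}$, and hence as a polynomial $P_a$ of degree at most $5$ over $\F_{p_j}$.

For $j\ge2$, put $T_j=T(j^{-2})=\exp(j^{2K})$ and
\[
\epsilon_j=\frac2{j^2}+\frac{5T_jT_{j+1}}{p_j},\qquad
\epsilon'_j=\frac2j+\frac2{j^2}+\frac{5T_j(j+2)^2}{p_j}.
\]
Since $p_j$ grows doubly exponentially, $\sum\epsilon_j$ converges and $\epsilon'_j\to0$. We can therefore compute from $C$ an index $J\ge2$ with
\begin{equation}\label{eq:J}
\sum_{j\ge J}\epsilon_j+\sup_{j\ge J}\epsilon'_j\le\frac1{2C^2}.
\end{equation}

\emph{Construction.} A \emph{seed} is a table of sequences $\seq w_J(a)$, $a\in A_J$, of a common length $m_J$, with the following property. Every concatenation $\seq y$ of at most $T_J$ of them with distinct indices, in any order, satisfies
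\[
D(\seq y)\ge\E D(\seq X_{|\seq y|})-\frac{|\seq y|}{2C}\qquad\text{whenever }\|D\|\le C .
\]
The number of these conditions does not depend on $m_J$. By~\eqref{eq:kingman}, a random table satisfies each of them with probability tending to $1$ as $m_J\to\infty$. So a seed exists. The conditions are decidable, and we take the first seed found by exhaustive search.

For $j\ge J$ and $a\in A_{j+1}$, define the \emph{block of level $j+1$ with index $a$} by
\begin{equation}\label{eq:rec}
\seq w_{j+1}(a)=\prod_{x\in\F_{p_j}}\seq w_j\big(x,P_a(x)\big),
\end{equation}
where the product denotes concatenation in the order of $x$. Its length is $m_{j+1}=p_jm_j$. Each $\seq w_j(0)$ is a prefix of $\seq w_{j+1}(0)$, and $\seq z^{(C)}$ is their limit. We will use two properties.
\begin{itemize}
\item[(a)] Any $p_j$ consecutive level-$j$ blocks of $\seq z^{(C)}$, or of a level-$(j+1)$ block, have distinct indices, because their first coordinates differ.
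\item[(b)] Two level-$(j+1)$ blocks with distinct indices share at most $5$ level-$j$ indices, because distinct polynomials of degree at most $5$ agree in at most $5$ points.
\end{itemize}

\emph{Lower bound.} Fix $D$ with $\|D\|\le C$. Put $\lambda_J=\lambda(D)-1/(2C)$ and $\lambda_{j+1}=\lambda_j-C\epsilon_j$, so that $\lambda_j\le C$. Say that level $j$ is \emph{hard} if every concatenation $\seq y$ of at most $T_j$ level-$j$ blocks with distinct indices has $D(\seq y)\ge\lambda_j|\seq y|$. Level $J$ is hard by the choice of the seed and~\eqref{eq:kingman}.

\begin{claim*}
Suppose level $j$ is hard. Let $\seq y$ be a concatenation of $N$ level-$j$ blocks, of which at most $N'$ have an index that occurs more than once. Then
\[
D(\seq y)\ge\big(\lambda_j-2C/j^2-CT_jN'/N\big)|\seq y| .
\]
\end{claim*}

To prove the claim, apply Theorem~\ref{thm:split} with $\eta=j^{-2}$ to an optimal history of $\seq y$. This gives $\sum_ZD(\seq y_Z)\le D(\seq y)+2C|\seq y|/j^2$. At most $N'$ sets $Z$ contain a block with a repeated index, and they cover at most $T_jN'$ blocks. Every other set has $D(\seq y_Z)\ge\lambda_j|\seq y_Z|$. The claim follows.

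Now take $k\le T_{j+1}$ blocks of level $j+1$ with distinct indices. They consist of $N=kp_j$ blocks of level $j$, and $N'\le5k^2$ by (a) and (b). So $N'/N\le5T_{j+1}/p_j$, and the claim shows that level $j+1$ is hard. By induction, every level is hard.

Let $\seq y$ be a substring of $\seq z^{(C)}$ of length $n\ge Jm_J$, and let $j\ge J$ be the largest index with $jm_j\le n$. Let $\seq y'$ consist of the $N$ level-$j$ blocks that meet $\seq y$. It is obtained from $\seq y$ by at most $2m_j\le2n/j$ insertions, so $D(\seq y)\ge D(\seq y')-2Cn/j$.

Since $n<(j+1)m_{j+1}$, the sequence $\seq y'$ lies within $j+2$ consecutive blocks of level $j+1$. These have distinct indices by (a). If $N\le p_j$, we may take $N'=0$ by (a). Otherwise $N'/N\le5(j+2)^2/p_j$ by (b). The claim and~\eqref{eq:J} give
\begin{equation}\label{eq:final}
D(\seq y)\ge(\lambda_j-C\epsilon'_j)\,n\ge(\lambda(D)-1/C)\,n .
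\end{equation}

\emph{Running time.} To find the $i$th symbol, take the least $j\ge J$ with $m_j\ge i$, and descend from $\seq w_j(0)$ using~\eqref{eq:rec}. Each level needs one integer division and one evaluation of a polynomial of degree at most $5$. The last step is a lookup in the seed. If $j\ge J+2$, then $p_{j-2}\le m_{j-1}<i$. So the largest field used has at most $\max(i^3,p_J)$ elements, and the time is polylogarithmic.

\emph{The family.} Given $n$, run the searches for $C=1,2,\dots$ in turn, for $\log_2n$ steps in total. Let $C(n)$ be the last value whose seed has been written down. Let $\seq z_n$ be the prefix of length $n$ of $\seq z^{(C(n))}$, or $0^n$ if no seed was found. Then $C(n)\to\infty$, and $J$, $p_J$, and $m_J$ are at most $\log_2n$. Hence each symbol is computed in time $(\log n)^{O(1)}$, and~\eqref{eq:final} applies for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit} and of the last sentence of Theorem~\ref{thm:subs}]
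By Theorem~\ref{thm:universal} and~\eqref{eq:compare}, for every fixed $C$ and every $k=o(n)$,
\[
\liminf_n\frac{f(\seq z_n)}n\ge\lambda(F_C),\qquad\liminf_n\frac{g_k(\seq z_n)}n\ge\lambda(G_C),
\]
where the first inequality is for $q=2$. Let $C\to\infty$ and use Corollaries~\ref{cor:F} and~\ref{cor:G}. The matching upper bound on $g_k$ was proved in Section~\ref{sec:subs}, and $\bar\gamma>0.09$ in Section~\ref{sec:edits}. For the infinite sequence, take $\seq z^{(C)}$ with $C$ so large that $\lambda(F_C)-1/C>\bar\gamma-\epsilon$.
\end{proof}

\paragraph*{Few distinct substrings}
A substring of $\seq z^{(C)}$ of length $n\le m_j$ lies in two consecutive blocks of level $j$, so there are at most $p_j^4m_j$ such substrings. For the least such $j$, this is $n^{O(1)}$. Linear duplication distance is therefore compatible with zero entropy.

\section{Open Problems}\label{sec:open}

With substitutions, the worst case, the typical case, and our explicit sequences all have the same constant. For exact duplication we know neither $\bar\gamma$ nor $\gamma$, nor whether they differ. If they do, one may ask for an explicit family that attains $\gamma$. By the proof of Theorem~\ref{thm:universal}, the main task is to find seeds whose concatenations, in every order, are nearly extremal.

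Our seeds are very large, partly because $T(\eta)$ is exponential in a power of $1/\eta$. Does Theorem~\ref{thm:split} hold with a polynomial bound? It would also be interesting to prove a linear bound for a classical sequence, such as the sequence of quadratic residues modulo a prime.

Finally, Theorem~\ref{thm:subs} covers a sublinear number of duplications. With $\kappa n$ duplications, for a constant $\kappa>0$, the optimal trade-off between duplications and substitutions remains to be found.

\end{document}
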